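# Exact Critical Excitation Spectrum of a Quantum Chain with a Local 3-Spin Coupling and a Weak Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article derives the low-energy spectrum at the boundary of the period-3 phase of a quantum Ising chain with a 3-spin coupling, longitudinal and transverse fields $h_l$ and $h_t$, and an exchange coupling $J$. For $J=0$, studies of short chains have assigned this boundary to the 3-state Potts class. For $|h_t|\ll J\ll1$, it is proved that the critical levels scale as $L^{-2}$ and converge, with their momenta and degeneracies, to a free-fermion spectrum. The transition is of Pokrovsky–Talapov type, although domain walls are not conserved. The Potts identification therefore fails at critical points arbitrarily close to the end of the original critical line. The line $J=0$ itself is not decided.

---

The solution of the triangular 3-spin model showed that a multispin coupling can take Ising spins out of the Ising universality class [1]. Quantum chains with such couplings were introduced later [2]. One family of them, on a ring of $L$ sites, is

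$$\widehat H=-\sum_i\sigma^z_i\sigma^z_{i+1}\sigma^z_{i+2}-h_l\sum_i\sigma^z_i-h_t\sum_i\sigma^x_i-J\sum_i\sigma^x_i\sigma^x_{i+1}.\tag{1}$$

For $J=0$, the chain has a period-3 phase bounded by a curved critical line that ends at $(h_l,h_t)=(-3,0)$. Penson et al. placed this line in the 3-state Potts class [3]. Iglói described its end by quantum hard rods [4], and the Potts assignment is still in use [5]. McCabe and Wydro matched the lowest levels for $L\le15$ to the $(D_4,A_4)$ minimal model, after folding the momenta so that a three-site shift plays the role of a translation [6]. They also found a splitting of the doublets with folded momentum $\pm1$, and regarded it as a finite-size effect.

Scaling arguments allow another outcome. Conserved domain walls condense as free fermions in a Pokrovsky–Talapov transition [7], and weak creation of walls in threes is expected to be irrelevant there [8, 9]. Perturbative and numerical work on hard-boson chains supports this [10, 11]. A critical point of this kind has been constructed rigorously for interacting fermions whose number is conserved [12]. To my knowledge, there has been no proof when walls are created in threes.

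This article gives such a proof for Eq. (1) and determines the whole limiting spectrum. Energies are in units of $J$, a one-site shift has eigenvalue $e^{2\pi ip/L}$, and $\equiv$ means equality modulo 3. Let $n_j=(1+\sigma^z_j)/2$, and let $O=(3/L)\sum_je^{2\pi ij/3}n_j$ be the order parameter.

**Theorem.** *There are absolute constants $\epsilon_*,\delta_*>0$ with the following property. If $J>0$ and $\epsilon=\sqrt J+|h_t|/J\le\epsilon_*$, there are numbers $h_c=-3+3J(1+O(\epsilon))$ and $a=1+O(\epsilon)$ for which (a)–(c) hold. Here $h_l=h_c+\frac32J\delta$, and $\mathcal E(\delta)$ is the ground-state energy per site of the infinite chain.*

*(a) Let $\delta=0$, and let $L\to\infty$ at fixed residue modulo 3. The levels within $O(L^{-2})$ of the ground state are*

$$E=L\mathcal E(0)+\frac{36\pi^2a}{L^2}\Big(\sum_{j=1}^M\nu_j^2+o(1)\Big),\qquad p=\frac{QL}3+\sum_{j=1}^M\nu_j.\tag{2}$$

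*There is exactly one level for each $Q\in\{0,\pm1\}$, each $M\ge0$ with $M\equiv L$, and each set of $M$ distinct numbers $\nu_j\in\mathbb Z+\frac{M-1}2+\frac{2Q}3$.*

*(b) Fix $0\le\delta\le\delta_*$. For $L\equiv0$, the three lowest levels are $L\mathcal E(\delta)+o(L^{-2})$, with $p=0,\pm L/3$ and $\langle O^\dagger O\rangle\ge1-O(\epsilon)-o(1)$. The gap above them is $3\delta(1+O(\epsilon))+O(L^{-2})$. For $L\equiv M$ with $M=1,2$, the lowest level is $L\mathcal E(\delta)+M\delta(1+O(\epsilon))+O(L^{-2})$.*

*(c) As $\delta\to0$,*

$$\mathcal E(\delta)=\mathcal E(0)+\mathcal E'(0)\delta-\frac{2}{9\pi}(1+O(\epsilon))\max(-\delta,0)^{3/2}+o(|\delta|^{3/2}).$$

Table 1 lists the first levels. The folding observed in [6] survives, since all low-lying momenta cluster at $0$ and $\pm L/3$. The doublet of folded momentum $+1$ does not. Its members, with $Q=-1$ and $Q=1$, have limiting energy ratio $15/7$.

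**Table 1: All levels with $\sum\nu_j^2\le5$ for $L\equiv0$**

| $Q$ | $\nu_j$ | Energy $\sum\nu_j^2$ | Folded momentum $\sum\nu_j$ |
|---|---|---|---|
| $0,\pm1$ | none | 0 | 0 |
| 0 | $(-1,0,1)$ | 2 | 0 |
| $\pm1$ | $\pm(-4,-1,2)/3$ | 7/3 | $\mp1$ |
| $\pm1$ | $\pm(-1,2,5)/3$ | 10/3 | $\pm2$ |
| $\pm1$ | $\pm(-4,-1,5)/3$ | 14/3 | 0 |
| $\pm1$ | $\pm(-4,2,5)/3$ | 5 | $\pm1$ |
| 0 | $\pm(-1,0,2)$ | 5 | $\pm1$ |
| 0 | $\pm(0,1,2)$ | 5 | $\pm3$ |

The proof removes the perturbation by unitary transformations on growing length scales. Iterated local transformations and exponentially weighted norms are taken from [13, 14], and the tuning of one parameter through nested discs follows [15]. The new step, Lemma 2, makes the iteration contract without a spectral gap. Throughout, $C$ and $c$ are positive absolute constants.

**Walls.** Set $v_i=1$, a *wall*, if the spins $i-1,i,i+1$ are all down. Set $f_i=1$, a *defect*, if at least two of them are up. Otherwise $v_i$ and $f_i$ are zero. The configurations with neither are the three period-3 *crystals*. On the sites $i-1,\dots,i+4$, let $D_i=|\xi\rangle\langle\xi|$ with $\xi=|000100\rangle-|001000\rangle$. Define

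$$H_0=\sum_ih_i,\qquad h_i=\Lambda f_i+D_i+2v_iv_{i+1},\qquad\Lambda=4/J\ge1,\qquad\mathcal N=\sum_iv_i.$$

Three identities relate these operators to Eq. (1).

- One has $-\sigma^z_{i-1}\sigma^z_i\sigma^z_{i+1}+\sigma^z_{i-1}+\sigma^z_i+\sigma^z_{i+1}=4f_i-2$.
- If $f_i=0$, then $n_{i-1}+n_i+n_{i+1}=1-v_i$.
- Between defect-free configurations of the six sites, $-\sigma^x_{i+1}\sigma^x_{i+2}$ equals $D_i+v_iv_{i+1}+v_{i+2}v_{i+3}-v_i-v_{i+3}$.

Hence

$$\widehat H/J=\mathcal E_0L+H_0+\mu_0\mathcal N+\sum_i\Big(Y_i-\frac{h_t}J\sigma^x_i\Big),\qquad\mu_0=\frac{2(h_l+3)}{3J}-2.\tag{3}$$

Here $\mathcal E_0$ and $Y_i$ are affine in $\mu_0$. The six-site operator $Y_i$ vanishes between defect-free configurations, and $\|Y_i\|\le C$ for $|\mu_0|\le1$. The transverse field creates three walls when it flips an up spin of a crystal.

The term $D_i$ moves a wall between $i$ and $i+3$, and changes no other wall or defect. Without defects, the wall positions $x_1<\dots<x_M$ satisfy $x_{j+1}-x_j\equiv1$, and for $M\ge1$ they determine the configuration. The numbers

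$$z_j=(x_j+2j)/3$$

differ by positive integers, and a hop changes one of them by 1. The diagonal of $\sum D_i$ counts the allowed hops, and $2\sum v_iv_{i+1}$ counts the hops blocked by another wall. Thus $H_0$ is a sum of lattice Laplacians acting on antisymmetric functions of the $z_j$. This is the free case of the solvable hard-rod chain [16].

On the ring, put $n=(L+2M)/3$ and $P=2\pi p/L$. A state of momentum $p$ is determined by its values at integer $z_j$. A cyclic relabelling followed by a two-site shift sends $(z_1,\dots,z_M)$ to $(z_2,\dots,z_M,z_1+n)$. A three-site shift adds 1 to every $z_j$. The eigenstates are therefore the Slater determinants with

$$e^{ink_j}=(-1)^{M-1}e^{2iP},\qquad e^{i\sum k_j}=e^{3iP},\qquad E=\sum_j(2-2\cos k_j).\tag{4}$$

If $E=O(L^{-2})$, then $M$ is bounded and $k_j=O(1/L)$. Equation (4) gives $P=(2\pi Q+\sum k_j)/3$ and $nk_j=2\pi\nu_j+\frac23\sum k_i$. Summing over $j$ gives $\sum k_j=6\pi\sum\nu_j/L$. So $H_0$ has the spectrum (2), with $a=1$ and $\mathcal E=0$.

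The reference operator will be $H=H_0+m\mathcal N$, with $m=0$ unless stated otherwise. All estimates are uniform in $\Lambda\ge1$ and $m\ge0$. For an interval $I$ of at least 10 sites, $H_I$ is the sum of the elementary terms $\Lambda f_i$, $D_i$, $2v_iv_{i+1}$ and $mv_i$ supported in $I$. The operator $\mathcal N_I$ is defined likewise.

On $I$, the $z_j$ range over $n\le(|I|+2M)/3\le|I|$ points with free ends. The one-particle energies are $2-2\cos(\pi j/n)\ge4j^2/|I|^2$ for $0\le j<n$. For $m=0$, the kernel of $H_I$ is therefore spanned by the three crystals and three uniform one-wall states. Moreover,

$$H_I\ge4|I|^{-2}\ \text{ off this kernel},\qquad\mathcal N_I\le1+|I|^2H_I.\tag{5}$$

**Decay of multi-wall sources.** On the infinite line, consider configurations with finitely many walls and defects. Let $\mathcal K$ be the $\ell^2$ space of those that have a defect or at least three walls. Let $d$ be the largest distance from the origin to a wall or defect, and put $\|\phi\|_r^2=\langle\phi,(H+r^{-2})\phi\rangle$.

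**Lemma 1.** *Let $r\ge10$ and $R\ge40r$. Suppose $\psi\in\mathcal K$ is supported in $d\le r$, and $|\langle\phi,\psi\rangle|\le r^{-1}\|\phi\|_r$ for all $\phi\in\mathcal K$. Then there is $u\in\mathcal K$, linear in $\psi$ and supported in $d\le R/2$, with*

$$\|u\|_r\le C/r,\qquad|\langle\phi,\psi-Hu\rangle|\le C(r/R)^2R^{-1}\|H^{1/2}\phi\|.$$

*The vector $u$ has the same crystals at $\pm\infty$ as $\psi$.*

*Proof.* The operator $H$ is a graph Laplacian plus a nonnegative potential. For real $w$ and a bounded function $\chi$ of $d$,

$$\langle\chi w,H\chi w\rangle=\langle\chi^2w,Hw\rangle+\sum_{\text{hops }\{\eta,\eta'\}}(\chi(\eta)-\chi(\eta'))^2w(\eta)w(\eta').\tag{6}$$

A hop changes $d$ by at most 3, and only a bounded number of hops from any configuration change $d$. So the last sum is at most $C\,\mathrm{Lip}(\chi)^2$ times the squared norm of $w$ on the region where $\chi$ varies.

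Let $s_j$ be the singular values of the one-particle operator $e^{t\Delta}1_{[-3r,3r]}$. A unit vector supported in $[-3r,3r]$ whose first $j-1$ moments vanish has Fourier transform at most $C(r|k|)^{j-1}\sqrt r$. Hence $s_j\le C(r^2/t)^{(2j-1)/4}$ for $j\le3$, and all $s_j\le1$.

Without defects, $d\le r$ implies $|z_j|\le3r$, so $\|e^{-tH}1_{d\le r}\|\le s_1s_2s_3$. With a defect, this norm is at most $e^{-t}$. Thus, on $\mathcal K$,

$$\|e^{-tH}1_{d\le r}\|\le C\min\{1,(r^2/t)^{9/4}\}.$$

Next use Davies' method [17]. For $0<\gamma\le1$ and $\chi=e^{\gamma\min(d,\lambda r)}$, Eq. (6) bounds the growth rate of $\|\chi e^{-tH}\phi\|$ by $C\gamma^2$. This gives

$$\|1_{d\ge\lambda r}e^{-tH}1_{d\le r}\|\le e^{-\gamma(\lambda-1)r+C\gamma^2t}.$$

Use this for $t\le t_0=r^2\lambda^{8/5}$ with $\gamma=t_0^{-1/2}$, and use the preceding bound for $t>t_0$. Integration over $t$ yields, for $\lambda\ge2$,

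$$\|H^{-1}1_{d\le r}\|\le Cr^2,\qquad\|1_{d\ge\lambda r}H^{-1}1_{d\le r}\|\le Cr^2\lambda^{-2}.\tag{7}$$

Put $w=H^{-1}\psi$, and let $\chi$ fall linearly from 1 at $d=r$ to 0 at $d=2r$. For finitely supported $\phi$ and $w'=H^{-1}\phi$, the hypothesis and Eq. (6) give

$$|\langle\phi,w\rangle|^2=|\langle\chi w',\psi\rangle|^2\le r^{-2}\big(\langle\chi^2w',\phi\rangle+Cr^{-2}\|1_{d\le3r}w'\|^2\big).$$

The first term vanishes if $\phi$ is supported in $d\ge R/5$. So Eq. (7) gives $\|w\|\le C$ and $\|1_{d\ge R/5}w\|\le C(r/R)^2$. Also $\langle w,Hw\rangle=\langle w,\psi\rangle\le r^{-1}\|w\|_r$, whence $\|w\|_r\le C/r$.

Let $\zeta$ rise linearly from 0 at $d=R/4$ to 1 at $d=R/2$, and set $u=(1-\zeta)w$. Then $\psi-Hu=H\zeta w$. Since $\zeta\psi=0$, Eq. (6) gives $\|H^{1/2}\zeta w\|\le CR^{-1}(r/R)^2$. Both claimed bounds follow. ∎

**Elimination of one local term.** For an operator $T$ and an antisymmetric operator $A$ supported in $I$, define

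$$\|T\|_{I,r}=\|G_I^{-1/2}TG_I^{-1/2}\|,\qquad[\![A]\!]_{I,r}=\sup_{I'\supset I}\|G_{I'}^{1/2}AG_{I'}^{-1/2}\|,\qquad G_I=H_I+r^{-2}.$$

Neither norm increases when $I$ is enlarged, and

$$\|[A,T]\|_{I,r}\le2[\![A]\!]_{I,r}\|T\|_{I,r}.\tag{8}$$

A real antisymmetric $A$ is normal, so its operator norm is at most $[\![A]\!]_{I,r}$.

Let $|x\rangle$ be the defect-free configuration with a single wall at $x$. For $\alpha=0,1,2$, let $g^0_\alpha$ be the three crystals, and put

$$g^1_\alpha=r^{-1/2}\sum_{x\equiv\alpha}|x\rangle,\qquad g^2_\alpha=r^{-3/2}\sum_{x\equiv\alpha}x|x\rangle.$$

The sums run over the walls that fit in the interval considered. A real symmetric operator on $I$ has *class $q$* if it annihilates all $g^{q'}_\alpha$ with $q'<q$. Translations preserve the class. So do enlargements of $I$, because a state whose wall lies outside $I$ restricts to a crystal on $I$.

Write $\simeq$ when two local terms have the same sum of translates.

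**Lemma 2.** *Let $T$ have class $q\le2$ on $[-r,r]$, with $r\ge10$ and $\|T\|_{[-r,r],r}\le1$. Let $R=\lambda r$ with $\lambda\ge200$ an integer, and let $\Gamma=[-3R,3R]$. Put $Z_0=1$, $Z_1=v_0$ and $Z_2=h_0$. Then*

$$T+[A,H]\simeq\beta Z_q+S_1+S_2,$$

*where $A$ is real antisymmetric, $S_1$ has class $q$, and $S_2$ has class $q+1$. All three are supported in $\Gamma$ and linear in $T$, and*

$$[\![A]\!]_{\Gamma,R}\le C\lambda,\qquad\|S_1\|_{\Gamma,R}\le C\lambda^{-2},\qquad\|S_2\|_{\Gamma,R}\le C\lambda^2.$$

*The number $\beta$ is linear in $T$ and is at most $Cr^{-2}$, $Cr^{-1}$, $Cr$ in modulus for $q=0,1,2$. For $q=0$, the lemma also holds with $m>0$.*

*Proof. Step 1: the counterterm.* Average the translates of $T$ with weights $\omega(y)=(3r-|y|)_+/9r^2$. The result $\bar T\simeq T$ is supported in $[-4r,4r]$, and $\omega$ gives equal weight to the three residues.

For $q=0$, the number $\beta=\langle g^0_\alpha,\bar Tg^0_\alpha\rangle$ is thus independent of $\alpha$, and $|\beta|\le r^{-2}$. Put $T_*=\beta$.

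For $q=1,2$, the function

$$F(x)=\sum_{x'\equiv x}(x')^{q-1}\langle x|T|x'\rangle$$

is supported in $|x|<r$. Put $b=F$ for $q=1$, and $b(x)=\frac13\sum_{x'>x,\,x'\equiv x}F(x')$ for $q=2$. In the latter case $F$ sums to zero on each residue class, so $b$ is also supported in $[-r,r]$. With $\bar b=\omega*b$, define

$$T_*=\sum_x\bar b(x)v_x\quad(q=1),\qquad T_*=\sum_x\bar b(x)h_x\quad(q=2).$$

Then $T_*$ has class $q$, and $T_*\simeq\beta Z_q$ with $\beta=\sum\bar b$. Also $T_*g^q_\alpha$ is exactly the one-wall part of $\bar Tg^q_\alpha$. For $q=2$, this follows from $h_x\sum_{x'\equiv x}x'|x'\rangle=3(|x+3\rangle-|x\rangle)$.

Each value $\bar b(x)$ is the pairing of $F$ with a function of size at most $Cr^{q-2}$ whose increments on a residue class are at most $Cr^{q-3}$. The form bound on $T$ therefore gives

$$|\bar b|\le Cr^{q-5/2}\,r^{q-3/2}=Cr^{2q-4}.$$

This bounds $\beta$. Together with Eq. (5), it gives $\|T_*\|_{[-5r,5r],r}\le C$.

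*Step 2: the source.* On the line, put $\psi_\alpha=(\bar T-T_*)g^q_\alpha$. It is supported in $d\le5r$. A local operator cannot change the crystals at $\pm\infty$. Hence the defect-free components of $\psi_\alpha$ have $M\equiv0$ if $q=0$, and $M\equiv1$ otherwise. The components with $M\le1$ were subtracted, so $\psi_\alpha\in\mathcal K$.

On $I=[-4r,4r]$ one has $\|G_I^{1/2}g^q_\alpha\|\le C/r$. The form bound on $\bar T$ thus gives $|\langle\phi,\psi_\alpha\rangle|\le Cr^{-1}\|\phi\|_r$ for $\phi\in\mathcal K$. Let $u_\alpha$ be the vector supplied by Lemma 1, applied with $5r$ in place of $r$.

*Step 3: the generator.* On $[-s,s]$, with $R<s\le2R$, let $\hat g_\alpha$ be the multiple of $g^q_\alpha$ with $\langle\hat g_\alpha,g^q_\alpha\rangle=1$. For $q=2$, first remove from $g^2_\alpha$ its component along $g^1_\alpha$. Then $\|\hat g_\alpha\|\le C$ and $\|H_{[-s,s]}^{1/2}\hat g_\alpha\|\le C/R$. For $q\ge1$, the entries of $\hat g_\alpha$ are $O(R^{-1/2})$. Define

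$$A_s=\sum_\alpha|u_\alpha\rangle\langle\hat g_\alpha|\ \text{ on }[-s,s],\qquad\bar A=\frac1R\sum_{s=R+1}^{2R}A_s,\qquad A=\bar A-\bar A^T.$$

Clearly $\|A_s\|\le C$. For $I'\supset\Gamma$, we bound $\sum_h\|h^{1/2}\bar A\phi\|^2$, where $h$ runs over the elementary terms in $I'$. Split the pairs $(h,s)$ into three kinds.

1. The term $h$ lies inside $[-s,s]$. By convexity and the energy bounds on $u_\alpha$ and $\hat g_\alpha$, these pairs contribute at most $Cr^{-2}\|\phi\|^2$.

2. The term $h$ lies outside $[-s,s]$, or it is a term $\Lambda f_i$ or $mv_i$ straddling an end. The vectors $u_\alpha$ and $\hat g_\alpha$ have the same definite values of the last two spins at each end. So $h$ commutes with $A_s$, and these pairs contribute at most $C\langle\phi,H_{I'}\phi\rangle$.

3. The term $h$ is $D_i$ or $2v_iv_{i+1}$ and straddles an end. For each $h$, this occurs for at most five values of $s$. Let $\pi_h$ project on having a wall within the support of $h$, so that $h\le2\pi_h$. Deleting from $\hat g_\alpha$ the walls within six sites of an end changes $A_s$ by $O(R^{-1/2})$ and makes it commute with $\pi_h$. Hence
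$$\|h^{1/2}A_s\phi\|\le C(\|\pi_h\phi\|+R^{-1/2}\|\phi\|).$$
There are $O(R)$ such terms, so they contribute at most $CR^{-2}\langle\phi,(1+\mathcal N_\Gamma)\phi\rangle$. By Eq. (5), this is at most $C\langle\phi,(H_\Gamma+R^{-2})\phi\rangle$.

The same bounds hold for $\bar A^T$. Thus $[\![A]\!]_{\Gamma,R}\le C\lambda$.

*Step 4: the remainder.* Put $S=\bar T-T_*+[A,H_\Gamma]$ and $G=H_\Gamma+R^{-2}$. By Step 1 and Eq. (8), $\|S\|_{\Gamma,R}\le C\lambda^2$.

On $\Gamma$, one has $Ag^q_\alpha=u_\alpha$, and $Ag^{q'}_\alpha=0$ for $q'<q$. Also $AH_\Gamma g^q_\alpha=0$. Indeed, $H_\Gamma g^q_\alpha$ vanishes for $q\le1$, and for $q=2$ it has its wall near an end of $\Gamma$. So $S$ has class $q$, and $Sg^q_\alpha=\psi_\alpha-Hu_\alpha$.

To test this vector against a vector $\phi$ on $\Gamma$, project $\phi$ on configurations with a defect or at least three walls. Cut it off linearly between $d=R$ and $d=2R$, and extend it by crystals. The pairing is unchanged, and the resulting vector in $\mathcal K$ has energy at most $C\langle\phi,G\phi\rangle$. Lemma 1 gives

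$$\|G^{-1/2}Sg^q_\alpha\|\le C\lambda^{-2}R^{-1}.$$

Let $\Pi$ be the orthogonal projector on the three vectors $\hat g_\alpha$, now formed on $\Gamma$. Then

$$\|G^{-1/2}S\Pi\|\le C\lambda^{-2}R^{-1},\qquad\|\Pi G^{-1/2}\|\le R,\qquad\|G^{1/2}\Pi G^{-1/2}\|\le C.$$

The operators $S_1=S\Pi+\Pi S-\Pi S\Pi$ and $S_2=(1-\Pi)S(1-\Pi)$ have the stated classes and norms. ∎

**One renormalization step.** An *interaction at scale $r$* is the sum of all translates of terms $T_n$ supported in $[-nr,nr]$, $n\ge1$. Its norm is

$$|T|_{r,\theta}=r\sum_ne^{\theta n}\|T_n\|_{[-nr,nr],r}.$$

For a generator, $[\![\cdot]\!]$ replaces the form norm. At most $3(n+n')r$ translates of $A_n$ meet $T_{n'}$, and their commutators are assigned the index $n+n'$. Equation (8) gives

$$|[A,T]|_{r,\theta'}\le\frac{6}{e(\theta-\theta')}|A|_{r,\theta}|T|_{r,\theta}.$$

Lowering $\theta$ from 2 to 1 in $j$ equal steps yields

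$$|\mathrm{ad}_A^jT|_{r,1}\le j!\,(6|A|_{r,2})^j|T|_{r,2}.\tag{9}$$

We also need sums $K$ of translates of terms $K_I$ with $\pm K_I\le\kappa_IH_I$. For these, put $\kappa(K)=\sum_I|I|e^{|I|/r}\kappa_I$, which decreases as $r$ grows. Averaging a term over $R\ge r$ consecutive translates gives form norm at most $\kappa_I|I|/R$. The same averaging applies to $H$ and, using Eq. (5), to $\mathcal N$. Thus

$$|K|_{R,2}\le C\kappa(K),\qquad|H|_{R,2}\le C,\qquad|\mathcal N|_{R,2}\le CR^2.\tag{10}$$

The Hamiltonians of the iteration have the form

$$\mathcal H=\mathcal EL+aH_0+\mu\mathcal N+K+V^0+V^1+V^2.\tag{11}$$

The terms of $V^q$ have class $q$, and those of $K$ have class 3. For a scale factor $\ell$, put $\|V\|=\sum_q\ell^{-4q}|V^q|_{r,1}$.

**Lemma 3.** *There are absolute constants $\ell$ and $\eta>0$ as follows. Suppose that $\|V\|$, $\kappa(K)$, $|a-1|$ and $|\mu|r^2$ are at most $\eta$. Then $e^A\mathcal He^{-A}$ has the form (11) at scale $R=\ell r$, for a generator $A$, with*

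$$\|V'\|\le\tfrac34\|V\|,$$

$$r^3|\mathcal E'-\mathcal E|+r^2|\mu'-\mu|+|a'-a|+\kappa(K'-K)+|A|_{R,2}\le C\|V\|.$$

*The step extends holomorphically to complex coefficients, with the same bounds.*

*Proof.* Take $\ell$ to be a large multiple of 12. Apply Lemma 2 to each $V^q_n$, with $nr$ in place of $r$ and $\lambda=\ell/12$. The outputs have index $\lceil n/4\rceil$ at scale $R$. Converting the input norm to scale $nr$, and the output norms to scale $R$, costs at most $Cn^3$. These factors are absorbed because $n^4e^{2\lceil n/4\rceil}\le Ce^n$.

The prefactor of the interaction norm grows by $\ell$. So $V^q$ produces a class-$q$ interaction of norm at most $C_0\ell^{-1}|V^q|_{r,1}$ and a class-$(q+1)$ interaction of norm at most $C_0\ell^3|V^q|_{r,1}$, with $C_0$ independent of $\ell$. By Eq. (5), the class-3 terms are bounded by multiples of $H_I$, and they are added to $K$. The counterterms change $\mathcal E$, $\mu$ and $a$.

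Fix $\ell\ge8C_0$. The linear part of $V\mapsto V'$ then has norm at most $1/4$. On complex coefficients, its norm is at most $1/2$. From now on, factors of $\ell$ are included in $C$.

The rest of the Lie series is

$$\sum_{j\ge1}\frac1{j!}\mathrm{ad}_A^j\big((a-1)H_0+\mu\mathcal N+K+V\big)+\sum_{j\ge2}\frac1{j!}\mathrm{ad}_A^jH_0.$$

Add it to the new class-0 interaction. Since $|V|_{R,2}\le C\|V\|$, Eqs. (9) and (10) bound it by $C\eta\|V\|$. This is at most $\|V\|/4$ for small $\eta$. All maps involved are linear or are convergent power series. ∎

**The critical field.** Equation (3) has the form (11) at $r_0=10$, with $K=0$ and $a=1$. Because $Y_i$ vanishes between defect-free configurations, its form norm is $O(\Lambda^{-1/2})$. Hence $\|V\|\le C\epsilon$. Put

$$r_k=10\ell^k,\qquad\epsilon_k=C\epsilon(3/4)^k,\qquad\rho_k=\eta/2r_k^2.$$

We construct real centres $\mu^*_k$, starting from $\mu^*_0=0$. On the complex disc $|\mu_0-\mu^*_k|<\rho_k$, the first $k$ steps will be defined, with

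$$\mu_k(\mu_k^*)=0,\qquad\Big|\frac{d\mu_k}{d\mu_0}-1\Big|\le C\sum_{j<k}\epsilon_j\le\tfrac12.$$

Suppose this holds at level $k$. Then $|\mu_k|r_k^2\le\eta$, $\|V_k\|\le\epsilon_k$ and $\kappa(K_k)+|a_k-1|\le C\epsilon$. So Lemma 3 applies, and $\mu_{k+1}-\mu_k=O(\epsilon_k\rho_k)$. Cauchy's estimate bounds the derivative of this difference by $C\epsilon_k$ on the disc of half the radius. The intermediate value theorem gives a real zero $\mu^*_{k+1}=\mu^*_k+O(\epsilon_k\rho_k)$ of $\mu_{k+1}$. The new disc lies in the half disc, which closes the induction.

The centres converge to $\mu^*=O(\epsilon)$. Define $h_c$ by $\mu_0=\mu^*$, so that $\delta=\mu_0-\mu^*$. For $|\delta|\le\rho_k/4$,

$$\mu_k=\delta(1+O(\epsilon))+O(\epsilon_kr_k^{-2}).\tag{12}$$

Set $\delta_*=\rho_0/4$. At $\delta=0$ the iteration continues forever, and $a_k$ converges to $a=1+O(\epsilon)$. For $\delta\ne0$, let $k(\delta)$ be the last index with $|\delta|\le\rho_k/4$. Then $r_{k(\delta)}^{-2}$ is comparable to $|\delta|$.

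For $\delta>0$, continue after $k=k(\delta)$ with the reference operator $H=H_0+m\mathcal N$, where $m=\mu_k=\delta(1+O(\epsilon))$. Absorb $(a_k-1)H_0$ into $K$, which is no longer required to have class 3, and regard all of $V$ as class 0. The existing norms can only decrease.

Since $m\ge cr_k^{-2}$, one has $H_I\ge cR^{-2}$ on the complement of the crystals, for every later scale $R$. The class-1 outputs of Lemma 2 are therefore bounded by multiples of $H_I$ and can be added directly to $K$. The proof of Lemma 3 now uses only $q=0$. It generates no further $\mu$ and again contracts by $3/4$. This iteration also continues forever.

**Finite rings.** On a ring, keep only the terms supported on at most $L/4$ sites. Every replacement and nested commutator involving only such terms is an identity on the ring. Every other one carries a weight of at least $e^{cL/R}$ in the norms above. The operator norm of a term on the ring is at most $C\Lambda L$ times its form norm, and the counting in Eq. (9) also applies to operator norms. Each step therefore holds on the ring up to an error of norm $C\Lambda L^Ce^{-cL/R}$.

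The product $U$ of the transformations is unitary and translation invariant. Moreover,

$$\|[U,n_j]\|\le\sum_k\|[A_k,n_j]\|\le C\epsilon,\tag{13}$$

where $A_k$ is the generator of step $k$. Summing the local form bounds over the ring gives

$$\pm K_k\le C\epsilon H,\qquad\pm V_k\le C\epsilon_k(H+Lr_k^{-3}),\qquad r_k^{-2}\mathcal N\le C(H+Lr_k^{-3}).\tag{14}$$

For $\delta\ge0$, stop at the last $k$ with $r_k\le L^{1-\gamma}$. Since $\epsilon_k$ decays as a power of $r_k$, a small fixed $\gamma>0$ makes $\epsilon_kLr_k^{-3}=o(L^{-2})$. The ring errors are smaller than any power of $1/L$. With $\mathcal E(\delta)=\lim\mathcal E_k$, it follows that

$$(1-C\epsilon)(H_0+\delta\mathcal N)-o(L^{-2})\le U(\widehat H/J)U^T-L\mathcal E(\delta)\le(1+C\epsilon)(H_0+\delta\mathcal N)+o(L^{-2}).\tag{15}$$

This compares every level of the chain with a level of the solvable model.

**Proof of (b).** Apply the min–max principle to Eq. (15) in each momentum sector. Equation (4) then gives the stated energies and momenta.

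For $L\equiv0$, the operator $H_0$ has a gap of at least $cL^{-2}$ above the crystals. So $U$ maps each of the three lowest states to within $o(1)$ of their span. On that span $O^\dagger O=1$, and Eq. (13) gives the bound on the order parameter. ∎

**Proof of (a).** At $\delta=0$, Eqs. (12) and (14) give

$$U(\widehat H/J)U^T=L\mathcal E(0)+aH_0+K+W,\qquad\pm W\le o(1)(H_0+L^{-2}),$$

where the terms of $K$ have class 3. Let $\Phi$ be a normalized eigenstate (4) with energy $O(L^{-2})$. We claim that, for every $\Psi$,

$$|\langle\Psi,K\Phi\rangle|\le o(1)L^{-1}\|H_0^{1/2}\Psi\|.\tag{16}$$

The sum of $|I|\kappa_I$ over long intervals is arbitrarily small, uniformly in $L$. It therefore suffices to treat the translates of one fixed $K_I$.

The amplitudes of $\Phi$ are $O(L^{-M/2})$, and each difference in a wall coordinate gains a factor $1/L$. Fix the spins outside $I$ and distinguish three cases.

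- With no wall in $I$, the state is a crystal there and is annihilated by $K_I$.
- With one wall in $I$, the amplitude is affine in its position up to $O(L^{-M/2-2})$. The affine part is annihilated by $K_I$, and there are $O(L^{M-1})$ such configurations.
- With two or more walls in $I$, antisymmetry makes the amplitude $O(L^{-M/2-1})$. There are $O(L^{M-2})$ such configurations.

Thus $\Phi$ differs from a vector annihilated by $K_I$ by a defect-free vector of norm $O(L^{-2})$. Hence $|\langle\Psi,K_I\Phi\rangle|\le C_IL^{-2}\|H_I^{1/2}\Psi\|$. Summing over the translates by the Cauchy–Schwarz inequality gives $C_IL^{-3/2}\|H_0^{1/2}\Psi\|$. This proves Eq. (16).

Now let $\Pi$ project on the eigenvalues of $H_0$ below $BL^{-2}$, with $B$ fixed. Its rank is bounded. By Eq. (16), replacing $K$ with $(1-\Pi)K(1-\Pi)$ only adds a term obeying the same bound as $W$.

The operator $aH_0+(1-\Pi)K(1-\Pi)$ commutes with $\Pi$. It equals $aH_0$ on the range of $\Pi$, and it is at least $B/2L^2$ on the complement. Since $B$ is arbitrary, the min–max principle in each momentum sector gives Eq. (2), with multiplicities. ∎

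**Proof of (c).** Stop at $k=k(\delta)$. The increment $\mathcal E_{j+1}-\mathcal E_j$ is holomorphic on a disc of radius comparable to $r_j^{-2}$, where it is $O(\epsilon_jr_j^{-3})$. By Cauchy's estimate, its first and second derivatives are $O(\epsilon_jr_j^{-1})$ and $O(\epsilon_jr_j)$.

Expand the increments with $j<k$ to first order in $\delta$, and extend the sums of the two coefficients to all $j$. Since $\mathcal E_0$ is affine, this gives a constant $\mathcal E'$ such that

$$\mathcal E_k(\delta)=\mathcal E(0)+\mathcal E'\delta+O(\epsilon_kr_k^{-3}).$$

The error is $o(|\delta|^{3/2})$. By Eq. (14), up to an error of the same size, $\mathcal E(\delta)-\mathcal E_k(\delta)$ lies between the ground-state energies per site of $(1\pm C\epsilon)H_0+\mu_k\mathcal N$. These vanish for $\delta>0$.

For $\delta<0$, a Fermi sea of small wall density $\varrho$ has kinetic energy $3\pi^2\varrho^3(1+O(\varrho))$ per site, by Eq. (4). Minimizing over $\varrho$ gives the upper bound

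$$-\frac2{9\pi}(1+O(\epsilon)+o(1))|\mu_k|^{3/2}.$$

For the matching lower bound, cut the ring into intervals of length about $|\mu_k|^{-3/4}$ that overlap by two sites. Each wall is counted once, and the omitted terms are nonnegative. An interval containing a defect has positive energy. In the other intervals, the free-end spectrum used for Eq. (5) gives the same leading minimum. Equation (12) completes the proof. ∎

In conclusion, for $|h_t|\ll J\ll1$ the critical spectrum of the 3-spin chain is given by Eq. (2), with a single nonuniversal constant. The dynamical exponent is 2, the gap opens linearly, and the energy has a $3/2$ singularity. At a Potts point, the corresponding exponents are $1$, $5/6$ and $5/3$. The period-3 order also remains close to saturation at the critical point. The proof is unchanged if $h_t\sigma^x_i$ is replaced by the translates of any real symmetric six-site operator of norm at most $|h_t|$, so these conclusions do not depend on integrability or on a conserved wall number.

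These critical points accumulate at $(h_l,h_t,J)=(-3,0,0)$, the end of the line studied in [3, 6]. The symmetries of the chain and the three-site folding of its momenta therefore do not imply the $(D_4,A_4)$ spectrum. The method needs $|h_t|\ll J$, and the nature of the transition at $J=0$ remains open.

**References**

1. R. J. Baxter and F. Y. Wu, Phys. Rev. Lett. **31**, 1294 (1973).
2. L. Turban, J. Phys. C **15**, L65 (1982).
3. K. A. Penson, J. M. Debierre and L. Turban, Phys. Rev. B **37**, 7884 (1988).
4. F. Iglói, Phys. Rev. B **40**, 2362 (1989).
5. P. Lajkó, W. A. A. S. Yehia and F. Iglói, arXiv:2306.09127.
6. J. F. McCabe and T. Wydro, arXiv:1007.2632.
7. V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979).
8. S. N. Coppersmith, D. S. Fisher, B. I. Halperin, P. A. Lee and W. F. Brinkman, Phys. Rev. Lett. **46**, 549 (1981).
9. D. A. Huse and M. E. Fisher, Phys. Rev. B **29**, 239 (1984).
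10. P. Fendley, K. Sengupta and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).
11. N. Chepiga and F. Mila, arXiv:1808.08990 and arXiv:2101.00999; G. Giudici et al., arXiv:1901.10850.
12. F. Bonetto and V. Mastropietro, Ann. Henri Poincaré **17**, 459 (2016).
13. S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).
14. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
15. V. Bach, J. Fröhlich and I. M. Sigal, Adv. Math. **137**, 205 (1998).
16. F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042.
17. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).
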